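\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{cor}{Corollary}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{theoA}{Theorem~\ref{main}}
\newtheorem*{theoB}{Theorem~\ref{sharp}}
\newtheorem*{theoC}{Theorem~\ref{multi}}
\newcommand{\eps}{\varepsilon}

\title{Choosability with separation of arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Let $\chi_\ell(G,s)$ be the least $r$ such that a graph $G$ can be colored from any lists of size $r$ in which adjacent vertices share at most $s$ colors. We determine this parameter for every graph and every $s$, up to logarithmic factors. If $G$ has $n$ vertices and $t$ is the least integer such that every induced subgraph $H$ has at least $|V(H)|/t$ vertices inducing maximum degree at most $t/s$, then
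$$\frac{ct}{\ln^2(2t)}\le \chi_\ell(G,s)\le 120\,t\ln\Big(2+\frac{sn}{t^2}\Big).$$
The same construction gives a lower bound for arbitrary graphs with the best possible leading constant. We also find the order of $\chi_\ell(G,s)$ for balanced complete multipartite graphs in the whole range of the parameters, and its asymptotics whenever the parts are large.
\\
\emph{Key words}: list coloring, separation, defective coloring, multipartite graphs.\\
\emph{2010 Mathematics Subject Classification}: 05C15.
\end{abstract}

\section{Introduction}

An {\em $r$-list} $L$ for a graph $G$ gives each vertex $v$ a set $L(v)$ of $r$ colors. An {\em $L$-coloring} is a proper coloring in which every $v$ receives a color of $L(v)$. The {\em list chromatic number} $\chi_\ell(G)$ of Vizing~\cite{V} and Erd\H os, Rubin and Taylor~\cite{ERT} is the least $r$ for which all $r$-lists admit such a coloring. Up to a logarithmic factor it is governed by the chromatic number: it is well known that an $n$-vertex graph satisfies
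\begin{equation}\label{classic}
\chi(G)\le\chi_\ell(G)\le \chi(G)\ln n+1 .
\end{equation}

Let $s$ be a positive integer. A list is {\em $s$-separated} if $|L(u)\cap L(v)|\le s$ for each edge $uv$. Restricting the definition of $\chi_\ell(G)$ to such lists gives the parameter $\chi_\ell(G,s)$, introduced by Kratochv\'il, Tuza and Voigt~\cite{KTV}. They proved the following.

\begin{theo}[\cite{KTV}]\label{ktv}
If $G$ has maximum degree at most $\Delta\ge1$, then $\chi_\ell(G,s)\le\lceil\sqrt{2es\Delta}\,\rceil$. If $s\le n$, then $\chi_\ell(K_n,s)\ge\sqrt{sn/2}$.
\end{theo}

So for complete graphs, separation replaces the list size by roughly its square root. F\"uredi, Kostochka and Kumbhat~\cite{FKK1} showed that $\chi_\ell(K_n,s)\sim\sqrt{sn}$ for fixed $s$. They found the opposite behavior for the complete $k$-partite graph $K(k,m)$ with parts of size $m$.

\begin{theo}[\cite{FKK2}]\label{fkk}
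If $k\geq 2$ and $s$ are fixed and $m\to\infty$, then $\chi_\ell(K(k,m),s)$ and $\chi_\ell(K(k,m))$ are both $(1+o(1))\log_{k/(k-1)}m$.
\end{theo}

Which feature of a graph decides how much separation helps? An obstacle to answering this is that a separated list need not stay separated when edges are added. Lower bounds therefore pass from induced subgraphs to $G$, but not evidently from other subgraphs. Esperet, Kang and Thomass\'e~\cite{EKT} combined the construction of~\cite{FKK2} with an argument of Alon~\cite{A00} to get a bound logarithmic in the minimum degree for bipartite graphs. Kwan, Letzter, Sudakov and Tran~\cite{KLST} proved that $\chi_\ell(G,1)$ grows with the minimum degree in general. Puleo~\cite{P} obtained a lower bound of order $k\ln m$ for $K(k,m)$, with bounded $s$, when $m$ exceeds a fixed power of $k$.\medskip

We answer the question, up to logarithmic factors, for all graphs. For real $d\ge0$, let $\alpha_d(G)$ be the largest size of a vertex set inducing a subgraph of maximum degree at most $d$. Let $t_s(G)$ be the least positive integer $t$ such that
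\begin{equation}\label{deft}
\alpha_{t/s}(H)\ge |V(H)|/t\qquad\mbox{for every induced subgraph $H$ of $G$.}
\end{equation}
This definition does not mention lists, and $t_s(G)$ cannot decrease when edges are added. Our main result is an analog of~(\ref{classic}).

\begin{theo}\label{main}
There is an absolute constant $c>0$ such that for every $n$-vertex graph $G$ and every $s$, with $t=t_s(G)$,
$$\frac{ct}{\ln^2(2t)}\le \chi_\ell(G,s)\le 120\,t\ln\Big(2+\frac{sn}{t^2}\Big).$$
\end{theo}

The lower bound does not involve $n$. Let $t^*$ be the least integer such that $V(G)$ can be split into $t^*$ sets, each inducing maximum degree at most $t^*/s$. Lemma~\ref{cover} below gives $t\le t^*\le\lceil t\ln (2n)\rceil$. Thus, up to logarithms, {\em coloring from $s$-separated lists of size $t$ is as hard as coloring with $t$ colors and defect $t/s$.}

For $s\le n$ the parameter $t_s(K_n)$ has order $\sqrt{sn}$, and $t_s(K(k,m))$ has order $\min\{k,\sqrt{skm}\}$. This accounts for the contrast between Theorems~\ref{ktv} and~\ref{fkk}. Theorem~\ref{main} also shows that $\chi_\ell(G,s)$ is monotone under all subgraphs up to logarithmic factors (Corollary~\ref{cor1}).\medskip

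When all large vertex sets are sufficiently dense, the lower bound gains a logarithm instead of losing two. This extends the lower bound of Theorem~\ref{fkk} to arbitrary graphs, uniformly in $k$ and $s$.

\begin{theo}\label{sharp}
For every $0<\delta<1$ there is a $C$ with the following property. Let $k\ge2$ and $d>0$ be real, let $G$ be an $n$-vertex graph with $\alpha_d(G)\le n/k$, and put $\mu=d\min\{1,s/k\}$. If $\mu\ge(C\ln k)^C$, then
$$\chi_\ell(G,s)>(1-\delta)\log_{k/(k-1)}\mu .$$
\end{theo}

Our last result shows that Theorem~\ref{sharp} and the upper bound of Theorem~\ref{main} are tight. It describes the whole transition from Theorem~\ref{ktv} to Theorem~\ref{fkk}.

\begin{theo}\label{multi}
Let $k\ge2$, $m\ge1$, $s\ge1$ and $\mu=m\min\{1,s/k\}$. Then, with absolute implied constants,
$$\chi_\ell(K(k,m),s)=\Theta\big(k\ln(1+\sqrt\mu\,)\big).$$
As $\mu\to\infty$, uniformly in $k$ and $s$,
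$$\chi_\ell(K(k,m),s)=(1+o(1))\log_{k/(k-1)}\mu .$$
\end{theo}

For $s\le k$, separation therefore acts as if each part had $sm/k$ vertices. Without separation, the order $k\ln m$ and the asymptotics for $k,m\to\infty$ are due to Alon~\cite{A92,A20}.\medskip

The main step is to build separated lists on a graph about which little is known. We use the defective coloring supplied by~(\ref{deft}) for the lower bound as well as for the upper bound: its classes become the slopes of a system of lines, and the lists are random pieces of these lines. The lines play the role of the nearly disjoint hypergraphs of~\cite{FKK2}. We show that the lists are not colorable by the container argument of Saxton and Thomason~\cite{ST}. Section~\ref{s1} contains this construction. Theorems~\ref{main} and~\ref{sharp} are proved in Section~\ref{s2}, and Theorem~\ref{multi} in Section~\ref{s3}.

\section{Separated lists from nearly disjoint lines}\label{s1}

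Subsets of separated lists are separated. Hence one $s$-separated $r$-list without a coloring shows that $\chi_\ell(G,s)>r$. It suffices to find such a list on an induced subgraph, since the other vertices can be given private colors.

We quote one result and prove two preparatory lemmas.

\begin{theo}[Lov\'asz~\cite{L}]\label{lov}
For every integer $j\ge1$, the vertices of a graph of maximum degree $\Delta$ can be split into $j$ sets, each inducing maximum degree at most $\Delta/j$.
\end{theo}

\begin{lem}\label{cover}
Let $T\ge t_s(G)$ and $J\geq 1$ be integers, and let $U\subseteq V(G)$. Then $U$ has $J$ disjoint, possibly empty, subsets, each inducing maximum degree at most $T/s$, that together miss at most $e^{-J/T}|U|$ vertices of $U$.
\end{lem}

\begin{proof}
Condition~(\ref{deft}) holds with $T$ in place of $t$. Apply it $J$ times, each time to the part of $U$ not yet covered.
\end{proof}

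The next lemma uses the algorithm of Kleitman and Winston~\cite{KW}.

\begin{lem}\label{cont}
Let $k\ge2$ and $d>0$, and let $G$ be an $n$-vertex graph with $\alpha_d(G)\le n/k$. Suppose that $\lambda:=2\ln(ek)/(kd)\le1$. Then there is a family $\mathcal C$ of vertex sets such that\smallskip

\noindent (i) every independent set of $G$ lies in a member of $\mathcal C$,\\
(ii) every member of $\mathcal C$ has at most $(1/k+\lambda)n$ vertices,\\
(iii) $\ln|\mathcal C|\le\lambda n\ln(e/\lambda)$.
\end{lem}

\begin{proof}
Put $\theta=kd/(2n)$. Consider a set $U$ with $|U|>n/k$. Let $\Delta$ be the maximum degree of $G[U]$ and $j=\lfloor\Delta/d\rfloor+1$. By Theorem~\ref{lov}, $|U|\le j\alpha_d(G)\le jn/k$. So $j\ge2$, and
\begin{equation}\label{super}
\Delta\ge d(j-1)\ge dj/2\ge\theta|U| .
\end{equation}
Taking $U=V(G)$ shows that $\theta<1$.

Given an independent set $I$, start with $U=V(G)$ and $S=\emptyset$. While $|U|>n/k$, take a vertex $u$ of maximum degree in $G[U]$, breaking ties by a fixed order. If $u\notin I$, remove $u$ from $U$. If $u\in I$, add $u$ to $S$ and remove $u$ and its neighbors from $U$.

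At the end $I\subseteq S\cup U$. The final $U$ is determined by $S$, because the run is unchanged when $I$ is replaced by $S$. By~(\ref{super}), each addition to $S$ multiplies $|U|$ by at most $1-\theta$. Hence
$$|S|\le 1+\frac{\ln k}{\theta}\le\frac{\ln(ek)}\theta=\lambda n .$$
Let $\mathcal C$ consist of all resulting sets $S\cup U$. There are at most $(e/\lambda)^{\lambda n}$ possible sets $S$, which gives (iii).
\end{proof}

\noindent\textbf{Construction}: This is the classical difference matrix construction, see~\cite{BB}. Let $q\le Q$ be powers of $2$ and let $F$ be the field of order $Q$. Let $\pi$ be a homomorphism from the additive group of $F$ onto a group $\Gamma$ of order $q$. The colors are the pairs $(x,y)\in F\times\Gamma$, and we call $x$ the {\em column} of $(x,y)$. The {\em line} with {\em slope} $a\in F$ and {\em intercept} $b\in\Gamma$ is
$$\Lambda(a,b)=\{(x,\pi(ax)+b):x\in F\}.$$
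The lines have the following properties.\medskip

\noindent 1. Each line has exactly one color in each column.\\
2. The $q$ lines of a given slope partition $F\times\Gamma$.\\
3. Two lines of different slopes share exactly $Q/q$ colors.\medskip

\noindent Property 3 holds because for $a\ne a'$ the map $x\mapsto\pi((a-a')x)$ takes each value $Q/q$ times.\medskip

The following lemma is the heart of the lower bounds.

\begin{lem}\label{key}
Let $G,n,k,d,\lambda$ be as in Lemma~\ref{cont}, and let $0<\eps\le1/10$. Let $r\ge1$ and $T\ge\max\{r,t_s(G)\}$ be integers. Put $\sigma=\min\{s,T\}$ and $\varphi(y)=(\max\{0,1-y\})^r$. If
\begin{equation}\label{cond}
\frac{16\,rT}{\eps^2\sigma}\,\lambda\ln\frac e\lambda<\varphi\Big(\frac{1/k+\lambda}{(1-\eps)^3}\Big),
\end{equation}
then $\chi_\ell(G,s)>r$.
\end{lem}

\begin{proof}
Let $Q$ be the least power of $2$ with $Q\ge T/\eps$, and let $q$ be the least power of $2$ with $q\ge Q/\sigma$. Put $w=\lceil r/\eps\rceil$. Then $q\le Q$, $w\le Q$, and
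\begin{equation}\label{par}
Q/q\le s,\qquad T/s\le\eps q,\qquad wq\le\frac{8rT}{\eps^2\sigma}.
\end{equation}
Use the Construction with these $q$ and $Q$, and fix a set $W$ of $w$ columns. Lemma~\ref{cover} with $J=Q$ gives disjoint sets $X_a$, $a\in F$, each inducing maximum degree at most $\eps q$. Their union $X$ has at least $(1-e^{-1/\eps})n\ge(1-\eps)n$ vertices.

We give lists to the vertices of $X$ one at a time. When we reach $v\in X_a$, we choose $b_v$ uniformly among the elements of $\Gamma$ not already chosen by a neighbor of $v$ in $X_a$. At least $(1-\eps)q$ elements are available. Independently, we choose $r$ of the columns in $W$ uniformly. The list $L(v)$ consists of the colors of $\Lambda(a,b_v)$ in these columns.

Adjacent vertices in the same $X_a$ get disjoint lists by Property 2. Vertices in different sets $X_a$ share at most $s$ colors by Property 3 and~(\ref{par}). So $L$ is always $s$-separated.

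Let $\mathcal C$ be given by Lemma~\ref{cont}. A {\em scheme} assigns a set $C_z\in\mathcal C$ to each color $z\in W\times\Gamma$. A vertex $v\in X$ {\em escapes} the scheme if $v\notin C_z$ for all $z\in L(v)$. Color classes are independent, so an $L$-coloring of $G[X]$ yields a scheme that no vertex escapes. We show that with positive probability no such scheme exists.

Fix a scheme. For $v\in X_a$, let $y_v$ be the proportion of the $wq$ colors $z$ for which $v\in C_z$. Let $y_v(b)$ be the same proportion among the $w$ colors of $\Lambda(a,b)\cap(W\times\Gamma)$. By Property 2, the average of $y_v(b)$ over all $b\in\Gamma$ is $y_v$. So, whatever the earlier choices were, the conditional expectation of $y_v(b_v)$ is at most $y_v/(1-\eps)$.

Given also that $b_v=b$, the vertex $v$ escapes with probability
$$\prod_{i=0}^{r-1}\max\Big\{0,\,1-\frac{y_v(b)\,w}{w-i}\Big\}\ge\varphi\Big(\frac{y_v(b)}{1-\eps}\Big),$$
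where we used $r\le\eps w$. The function $\varphi$ is convex and nonincreasing. By Jensen's inequality, given any earlier choices, $v$ escapes with probability at least
$$p_v:=\varphi\big(y_v/(1-\eps)^2\big).$$
The numbers $p_v$ depend only on the scheme. Hence the probability that no vertex escapes is at most $\prod_{v\in X}(1-p_v)\le\exp(-\sum_{v\in X}p_v)$.

By Lemma~\ref{cont}(ii), $\sum_{v\in X}y_v\le(1/k+\lambda)n$. So the average of $y_v$ over $X$ is at most $(1/k+\lambda)/(1-\eps)$. A second use of Jensen's inequality gives
$$\sum_{v\in X}p_v\ge\frac n2\,\varphi\Big(\frac{1/k+\lambda}{(1-\eps)^3}\Big).$$
On the other hand, the number of schemes is at most $\exp(wq\,\lambda n\ln(e/\lambda))$. By~(\ref{par}) and~(\ref{cond}), the expected number of schemes that no vertex escapes is less than $1$. So for some outcome $G[X]$ has no $L$-coloring.
\end{proof}

\noindent\textbf{Remark}: Condition~(\ref{deft}) enters in two ways. That it holds at $T$ provides the slopes, and hence the separation. That it fails at a smaller value will provide the hypothesis $\alpha_d\le n/k$.

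\section{Coloring arbitrary graphs with $s$-separated lists}\label{s2}

We recall the statement of the main theorem.

\begin{theoA}
There is an absolute constant $c>0$ such that for every $n$-vertex graph $G$ and every $s$, with $t=t_s(G)$,
$$\frac{ct}{\ln^2(2t)}\le \chi_\ell(G,s)\le 120\,t\ln\Big(2+\frac{sn}{t^2}\Big).$$
\end{theoA}

\begin{proof}
We begin with the upper bound. As in~\cite{ERT,A92}, we distribute the colors at random among classes of vertices. Put
$$x=\ln(2+sn/t^2),\qquad R=\lceil6x\rceil,\qquad r=16Rt .$$
Since $x\ge\ln2$, we have $r\le120tx$. Considering the cases $t\ge n^{1/4}$ and $t<n^{1/4}$ separately shows that $tx\ge\frac14\ln(2n)$. Hence $r\ge24\ln(2n)$.

Let $L$ be an $s$-separated $r$-list. We color in $R$ rounds, and in each round we {\em retire} some colors. Let $U_i$ be the set of vertices that, at the start of round $i$, are uncolored and have at least $r/2$ unretired colors in their lists. Let $U_{R+1}$ be the corresponding set after the last round.

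In round $i$, use Lemma~\ref{cover} to choose disjoint sets $X_1,\ldots,X_t\subseteq U_i$, each inducing maximum degree at most $t/s$, that cover at least $(1-1/e)|U_i|$ vertices. Call an unretired color of $L(v)$, where $v\in X_j$, {\em safe} for $v$ if it is in the list of no neighbor of $v$ in $X_j$. These neighbors exclude at most $s\cdot t/s=t$ colors, so $v$ has at least $r/2-t\ge r/4$ safe colors.

Independently, retire each unretired color with probability $1/(4R)$, and hand each newly retired color to a uniformly chosen set $X_j$. A vertex $v\in X_j$ takes a safe color handed to $X_j$, if there is one. Each color is handed out at most once, so the partial coloring stays proper. Each $v\in X_j$ is colored with probability at least
$$1-\Big(1-\frac1{4Rt}\Big)^{r/4}\ge1-\frac1e .$$
Since $U_{i+1}\subseteq U_i$ and $(1-1/e)^2>1/3$, we get
$$\mathbb E|U_{R+1}|\le(2/3)^Rn\le e^{-2x}n\le\frac{t^2}{8s}.$$
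Thus $|U_{R+1}|\le t^2/s$ with probability at least $7/8$.

Colors are retired independently, each with total probability at most $1/4$. By Chernoff's bound, the probability that some list loses more than $r/2$ colors is at most $ne^{-r/12}\le1/4$. So for some outcome at most $t^2/s$ vertices remain uncolored, and each has at least $r/2\ge8t$ unretired colors. Theorem~\ref{ktv} completes the coloring with these colors.\medskip

We turn to the lower bound. By decreasing $c$, we may assume that $t$ is large. By the minimality of $t$, some induced subgraph $H$ satisfies
$$\alpha_{(t-1)/s}(H)<\frac{|V(H)|}{t-1}.$$
In particular $\chi(H)\ge t$. If $s\ge t$, then identical lists of size $t-1$ are $s$-separated and admit no coloring. So $\chi_\ell(G,s)\ge t$ in this case.

Suppose that $s<t$. We apply Lemma~\ref{key} to $H$ with
$$k=t-1,\quad d=\frac{t-1}s,\quad T=t,\quad \eps=\frac1{10},\quad r=\Big\lfloor\frac{t}{30000\ln^2t}\Big\rfloor .$$
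Here $\sigma=s$. For large $t$ we have
$$\lambda\le\frac{3s\ln t}{t^2}\le\frac{3\ln t}t\qquad\mbox{and}\qquad\ln\frac e\lambda\le3\ln t .$$
So the left side of~(\ref{cond}) is at most $14400\,r\ln^2t/t\le0.48$. The right side is at least $1-2r(1/k+\lambda)=1-O(1/\ln t)$. Therefore $\chi_\ell(G,s)\ge\chi_\ell(H,s)>r$.
\end{proof}

The {\em adaptable choosability} ${\rm ch}_a(G)$ is defined like $\chi_\ell(G)$, except that each edge carries one prescribed color, and only that color is forbidden to appear on both of its ends. It satisfies ${\rm ch}_a(G)\ge\chi_\ell(G,1)$, see~\cite{EKT}.

\begin{cor}\label{cor1}
There is an absolute constant $C$ such that the following holds. Let $G$ be an $n$-vertex graph, let $s\le n$, and put $f(y)=Cy\ln^2(2y)\ln(2n)$. Then\smallskip

\noindent (a) $\chi_\ell(H,s)\le f(\chi_\ell(G,s))$ for every subgraph $H$ of $G$, induced or not;\\
(b) $\chi_\ell(G,s)\le\sqrt s\,f(\chi_\ell(G,1))$;\\
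(c) ${\rm ch}_a(G)\le f(\chi_\ell(G,1))$.
\end{cor}

\begin{proof}
The lower bound of Theorem~\ref{main} gives $t_s(G)=O(y\ln^2(2y))$ for $y=\chi_\ell(G,s)$. Part (a) follows from the upper bound, because $t_s(H)\le t_s(G)$.

For (b), Theorem~\ref{lov} with $j=\lceil\sqrt s\,\rceil$ gives $t_s(G)\le j\,t_1(G)$.

For (c), repeat the proof of the upper bound with $s=1$. Now call an unretired color safe for $v\in X_j$ if it is prescribed on no edge from $v$ to $X_j$. The last step still works. Indeed, if the remaining vertices choose independently from lists of size $8t$, then each edge fails with probability at most $1/(64t^2)$. The degrees are less than $t^2$, so the Local Lemma applies.
\end{proof}

\noindent\textbf{Remark}: Some loss in the lower bound of Theorem~\ref{main} is unavoidable. Let $G$ be a nonbipartite $\Delta$-regular Ramanujan graph of girth at least $5$, see~\cite{LPS}. A set containing a proportion $\beta$ of its vertices has average degree at least $\beta\Delta-2\sqrt\Delta$, so $t=t_1(G)\ge\sqrt\Delta/3$. Aliaj and Molloy~\cite{AM} proved that graphs of girth at least $5$ have ${\rm ch}_a(G)=O(\sqrt{\Delta/\ln\Delta})$. Hence $\chi_\ell(G,1)=O(t/\sqrt{\ln t})$. We do not know the correct power of $\ln t$.\medskip

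Next we deduce the bound with the sharp constant.

\begin{theoB}
For every $0<\delta<1$ there is a $C$ with the following property. Let $k\ge2$ and $d>0$ be real, let $G$ be an $n$-vertex graph with $\alpha_d(G)\le n/k$, and put $\mu=d\min\{1,s/k\}$. If $\mu\ge(C\ln k)^C$, then
$$\chi_\ell(G,s)>(1-\delta)\log_{k/(k-1)}\mu .$$
\end{theoB}

\begin{proof}
If no $C$ works, then there is a sequence of counterexamples with $\mu\to\infty$ and $\ln k\le\mu^{o(1)}$. We argue far along this sequence. Put
$$r=\lfloor(1-\delta)\log_{k/(k-1)}\mu\rfloor,\qquad T=\lceil r\ln^3(k\mu)\rceil,\qquad\eps=\delta/48 .$$
Since $(k-1)\ln\mu\le\log_{k/(k-1)}\mu\le k\ln\mu$, we have $k\le r\le T\le k\mu^{o(1)}$. It is enough to show that $\chi_\ell(G,s)>r$.

If $t_s(G)>T$, then Theorem~\ref{main} gives $\chi_\ell(G,s)\ge cT/\ln^2(2T)>r$. So suppose that $t_s(G)\le T$, and let us check~(\ref{cond}).

We have $\sigma\ge\min\{s,k\}$, and so $\sigma d\ge k\mu$. Also $\mu\le d\le k\mu$. It follows that $k\lambda\le2\ln(ek)/\mu\le\eps$ and $\ln(e/\lambda)\le\mu^{o(1)}$. The left side of~(\ref{cond}) is therefore at most
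$$\mu^{o(1)}\frac{k^2}{\sigma}\cdot\frac1{kd}\le\mu^{-1+o(1)}.$$
For the right side, note that $(1+\eps)/(1-\eps)^3\le1+6\eps$ and
$$1-\frac{1+6\eps}k=\Big(1-\frac1k\Big)\Big(1-\frac{6\eps}{k-1}\Big)\ge\Big(1-\frac1k\Big)^{1+24\eps}.$$
So the right side is at least $\mu^{-(1-\delta)(1+\delta/2)}\ge\mu^{-1+\delta/2}$. Thus~(\ref{cond}) holds, and Lemma~\ref{key} gives $\chi_\ell(G,s)>r$.
\end{proof}

\section{Coloring complete multipartite graphs\\ with any number of parts}\label{s3}

In a proper coloring of $K(k,m)$, different parts use disjoint sets of colors. This lets us use the lines of Section~\ref{s1} directly and avoid the logarithmic losses.

\begin{theoC}
Let $k\ge2$, $m\ge1$, $s\ge1$ and $\mu=m\min\{1,s/k\}$. Then, with absolute implied constants,
$$\chi_\ell(K(k,m),s)=\Theta\big(k\ln(1+\sqrt\mu\,)\big).$$
As $\mu\to\infty$, uniformly in $k$ and $s$,
$$\chi_\ell(K(k,m),s)=(1+o(1))\log_{k/(k-1)}\mu .$$
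\end{theoC}

\begin{proof}
Let $G=K(k,m)$ and $\sigma=\min\{s,k\}$, so that $\mu=\sigma m/k$. We first prove the second statement. Fix $0<\delta<1/4$ and let $\mu\to\infty$.

For the upper bound, let $L$ be an $s$-separated $r$-list with
$$r=\big\lceil(1-2\delta)^{-1}\log_{k/(k-1)}\mu\big\rceil .$$
Independently, put each color in reserve with probability $\delta$, and otherwise give it to a uniformly chosen part. Color each vertex, if possible, with a color of its list given to its own part. A vertex stays uncolored with probability
$$\Big(1-\frac{1-\delta}k\Big)^r\le\Big(1-\frac1k\Big)^{(1-2\delta)r}\le\frac1\mu .$$
The expected number of uncolored vertices is thus at most $km/\mu=k^2/\sigma$. With probability at least $1/2$ there are at most $2k^2/\sigma$ of them.

Given that $v$ is uncolored, the colors of $L(v)$ are in reserve independently, each with probability at least $\delta$. So the expected number of uncolored vertices with fewer than $\delta r/2$ reserve colors is at most
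$$k^2e^{-\delta r/8}\le k^2\mu^{-\delta(k-1)/8}=o(1).$$
Hence for some outcome at most $2k^2/\sigma$ vertices are uncolored, and each has at least $\delta r/2\ge4k$ reserve colors. We finish by Theorem~\ref{ktv} if $s\le k$, and greedily if $s>k$.\medskip

For the lower bound, observe that a set $U$ meeting two parts of $G$ induces a vertex of degree at least $|U|/2$. Hence $\alpha_{m/3}(G)=m$. If $k\le\mu$, then Theorem~\ref{sharp} with $d=m/3$ gives the required bound.

Now let $k>\mu$, and write $h=\ln\mu$. Choose powers of $2$ satisfying
$$kh^2\le Q<2kh^2,\qquad Q/\sigma\le q<2Q/\sigma,\qquad h^3\le u<2h^3 .$$
Then $q\le Q$ and $u\le Q$. Put
$$\tau=\lfloor Q/k\rfloor,\qquad z=\lfloor(1-\delta)hu/\tau\rfloor,\qquad M=\lfloor m/q\rfloor\ge\frac{\mu}{4h^2}-1 .$$
Both $\tau$ and $z$ have order $h^2$, so both are $o(u)$.

Choose $M$ independent uniformly random $z$-subsets of a $u$-element set. A fixed $\tau$-subset is disjoint from any one of them with probability at least
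$$\Big(1-\frac{\tau}{u-z}\Big)^z=\mu^{-1+\delta+o(1)}.$$
The expected number of $\tau$-subsets meeting all $M$ sets is at most $u^\tau\exp(-\mu^{\delta+o(1)})<1$. Fix an outcome with no such subset.

Split the $Q$ columns of the Construction into $u$ equal groups, one for each element of the $u$-element set. The $M$ chosen sets become sets $A_1,\ldots,A_M$ of columns, and no $\tau$ columns meet all of them. Each $A_i$ has size
$$r=zQ/u\ge(1-\delta-o(1))k\ln\mu\ge(1-\delta-o(1))\log_{k/(k-1)}\mu .$$
Give the $k$ parts distinct slopes. In the part with slope $a$, take one vertex for each $b\in\Gamma$ and each $i\le M$. Its list consists of the colors of $\Lambda(a,b)$ in the columns of $A_i$. This uses $qM\le m$ vertices of each part, and the list is $s$-separated because $Q/q\le\sigma$.

In any coloring from these lists, each part uses at least $\tau+1$ colors on each of its $q$ disjoint lines. So the coloring needs at least $kq(\tau+1)>Qq$ colors, more than there are. Hence $\chi_\ell(G,s)>r$. Since $\delta$ was arbitrary, the second statement follows.\medskip

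The second statement implies the first when $\mu$ exceeds some absolute constant $\mu_0$. It remains to show that $\chi_\ell(G,s)=\Theta(k\sqrt\mu)$ for $\mu\le\mu_0$. If $s\le k$, then $k\sqrt\mu=\sqrt{skm}$, and the upper bound follows from Theorem~\ref{ktv}. If $s>k$, then $1\le m=\mu\le\mu_0$, and the trivial upper bound $km$ suffices.

For the lower bound we may assume $\mu\le1$. Otherwise we pass to parts of size $\lfloor k/\sigma\rfloor$, for which the corresponding value of $\mu$ lies in $[1/2,1]$.

Let $q$ be the least power of $2$ with $q\ge2\sqrt{km/\sigma}$. Let $Q$ be $q$ times the largest power of $2$ not exceeding $\sigma$. Since $\sigma m\le k$, we have $q\ge2m$, and therefore
$$Q\lfloor q/m\rfloor\ge\frac{\sigma q}2\cdot\frac q{2m}\ge k .$$
So we can assign distinct lines to all $km$ vertices in such a way that the lines of each part have a common slope. Restrict these lines to $r=\lceil km/q\rceil-1\le Q$ fixed columns.

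The resulting list is $s$-separated, and vertices of the same part have disjoint lists. A coloring would therefore need $km$ distinct colors, but only $rq<km$ are present. Thus
$$\chi_\ell(G,s)\ge km/q\ge\tfrac14\sqrt{\sigma km}=\tfrac14k\sqrt\mu ,$$
which completes the proof.
\end{proof}

\noindent\textbf{Remark}: For $G=K(k,m)$, Theorem~\ref{multi} shows that the upper bound of Theorem~\ref{main} has the correct order for all $m$ and all $s\le k$. The logarithmic gap in Theorem~\ref{main} means that it does not decide exact questions. In particular, we have not settled \v Skrekovski's question~\cite{S} whether $\chi_\ell(G,1)\le3$ for planar $G$, or the conjecture of~\cite{FKK1} that $\chi_\ell(G,s)\le\chi_\ell(K_n,s)$ for all $n$-vertex graphs $G$.

\end{document}
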